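\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
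\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\EDeg}{EDdegree}
\DeclareMathOperator{\Lie}{Lie}

\title[Inner products of minimal algebraic complexity]{Inner products of minimal algebraic complexity:\\ real critical points, rigidity, and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the Euclidean Distance (ED) degree of a Segre-Veronese variety for the Frobenius inner product. We prove that, in every format and for every inner product, there is a nonempty open set of real tensors with at least $E$ \emph{real} critical rank-one approximations. This bound is optimal, and it strengthens a conjecture of Kozhasov, Muniz, Qi and Sodomaco. We also determine all inner products of ED degree $E$. We compute the gap to the next ED degree exactly for symmetric and for binary tensors, and within a factor of two in general. Finally, we show that the Frobenius inner product minimizes the ED degree of every real flag variety, and that the analogous statement for rank-two approximation is false.
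\end{abstract}

\maketitle

\section{Introduction}

A best rank-one approximation of a real partially symmetric tensor $u\in S^{d_1}V_1^\R\otimes\cdots\otimes S^{d_k}V_k^\R$ is a solution of
\begin{equation}\label{eq: problem}
\min_{c\in\R,\ x_i\in V_i^\R}\ q\bigl(u-c\,x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}\bigr),
\end{equation}
where $q$ is the quadratic form of an inner product $Q$. For generic $u$, the number of complex critical points of this problem is the \emph{Euclidean Distance (ED) degree} of the Segre-Veronese variety \cite{DHOST}. It depends on $Q$. Its value $E$ for the Frobenius inner product $Q_F$ was found by Friedland and Ottaviani \cite{FO}.

Kozhasov, Muniz, Qi and Sodomaco conjectured that no inner product has ED degree smaller than $E$ \cite[Conjecture 3.9]{KMQS}. They proved this for $Q$ close to $Q_F$, and for all $Q$ in the cases of matrices, symmetric matrices, binary forms and ternary cubics. Their main results \cite[Theorems 4.1 and 4.2]{KMQS} say more: for any $Q$, a generic real matrix, or symmetric matrix, has at least $E$ real critical rank-one approximations. The conjectured inequality follows from either of Theorems \ref{thm: real} and \ref{thm: flag} below. Our subject is three questions that the inequality leaves unanswered.

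The first is whether the $E$ critical points can be seen over the real numbers, as they can for matrices. For tensors of higher order the real count depends on $u$, so one asks for its largest generic value. Kozhasov \cite{Koz} showed that this value is $E$ for symmetric tensors and $Q=Q_F$. His construction uses zonal harmonics, hence the rotational symmetry of $Q_F$, which a general inner product does not have.

The second question, raised in \cite[Remark 3.10]{KMQS}, is which inner products attain the minimum and which larger values are omitted. It is connected to \emph{homaloidal} polynomials, that is, polynomials with birational gradient map \cite{Dol,EKP}.

The third question is how far the phenomenon extends. Decomposable skew-symmetric tensors, pure spinors and rank-one Hermitian matrices are further examples of highest weight vectors, and each comes with an analog of $Q_F$. For complete flag varieties, the corresponding ED degree was computed by Ottaviani \cite{Ott}. One may also keep the tensor space and raise the rank.

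\subsection*{Main contributions}
In Section \ref{sec: real} we prove Theorem \ref{thm: real}: for every format and every $Q$, all tensors in some nonempty open set have at least $E$ real critical rank-one approximations. Thus
\[
\min_{Q}\ \max_{u\text{ generic}}\ \#\{\text{real critical points of \eqref{eq: problem}}\}\ =\ E .
\]
The proof is an elementary iterated degeneration, in the spirit of patchworking \cite{Vir,Stu} and of the perturbation argument in \cite{Koz}. It applies to any $C^2$ weight on rank-one tensors.

In Section \ref{sec: flag} we prove Theorem \ref{thm: flag}, which states that $Q_F$ minimizes the ED degree of every real flag variety, in any highest weight embedding and for any real form. We use the duality of Chern-Schwartz-MacPherson classes of Schubert cells \cite{Sch,AMSS}. Example \ref{ex: rank two} shows that $Q_F$ need not be a minimizer for rank-two approximation.

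In Section \ref{sec: minimizers} we prove Theorem \ref{thm: gap}: the ED degree equals $E$ exactly when $q$ agrees with a Frobenius quadratic form on rank-one tensors, and otherwise it exceeds $E$ by an explicit amount. The main step is Theorem \ref{thm: homaloidal}, which shows in particular that a real homaloidal hypersurface without real points is a quadric.

\section{Preliminaries}\label{sec: prelim}

This section fixes the notation and collects the known results that we use. The word \emph{general} always means outside a proper Zariski closed subset. A point of a zero-dimensional manifold counts as a nondegenerate critical point of any function.

\subsection{ED degrees}
Let $Q$ be an inner product on a real vector space $V^\R$, extended bilinearly to $V=V^\R\otimes\C$, and put $q(v)=Q(v,v)$. For an irreducible real variety $\sX\subset\PP(V)$, the number $\EDeg_Q(\sX)$ counts the nonzero critical points of $v\mapsto q(u-v)$ on the smooth part of the affine cone over $\sX$, for general $u$. Nondegenerate critical points survive small changes of $u$, so for any $u$ there are at most $\EDeg_Q(\sX)$ of them. With $g=Q(u,\cdot)$ we have
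\begin{equation}\label{eq: square}
q(u-cv)=q(u)-\frac{g(v)^2}{q(v)}+q(v)\left(c-\frac{g(v)}{q(v)}\right)^2 .
\end{equation}
For smooth $\sX$, the nonzero real critical points therefore correspond to the real critical points of $g^2/q$ on $\sX\setminus\V(g)$, and the correspondence preserves nondegeneracy.

\begin{theorem}[{\cite[Theorem 8.1]{AH}}]\label{thm: AH}
If $\sX$ is smooth and not contained in $\V(q)$, and $g$ is a general linear form, then $\EDeg_Q(\sX)=(-1)^{\dim\sX}\chi\bigl(\sX\setminus\V(qg)\bigr)$.
\end{theorem}

\subsection{Segre-Veronese varieties and gradient maps}
Fix positive integers $\bd=(d_1,\ldots,d_k)$ and real vector spaces $V_i^\R$ of dimension $n_i+1$. We write $\bn=(n_1,\ldots,n_k)$ and $|\bn|=\sum n_i$, compare vectors entrywise, and denote the $i$-th unit vector by $\one_i$. The Segre-Veronese variety $\sV_{\bd,\bn}$ is the image of $\PP^\bn=\prod\PP(V_i)$ under $x\mapsto x^\bd=x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}$. Linear forms on $S^\bd V=\bigotimes S^{d_i}V_i$ are the same as forms in $x$ of multidegree $\bd$.

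A \emph{weight} is a positive $C^2$ function $f$ on $\prod(V_i^\R\setminus 0)$ with $f(c_1x_1,\ldots,c_kx_k)=f(x)\prod c_i^{2d_i}$ for all real $c_i\ne0$. A \emph{positive form} is a weight that is a polynomial. Each inner product $Q$ on $S^\bd V^\R$ gives a positive form $f_Q(x)=q(x^\bd)$. Inner products $Q_i$ on the spaces $V_i^\R$ determine a \emph{Frobenius inner product} by $Q_F(x^\bd,y^\bd)=\prod Q_i(x_i,y_i)^{d_i}$, and then $f_{Q_F}=\prod q_i^{d_i}$.

Put $E(\bn)=\EDeg_{Q_F}(\sV_{\bd,\bn})$, where zero entries of $\bn$ are allowed. Let $H=\bd\cdot\bt=\sum d_it_i$ and let $[\bt^\bn]$ denote coefficient extraction. Then
\begin{equation}\label{eq: FO}
E(\bn)=[\bt^\bn]\prod_{i=1}^k\sum_{a=0}^{n_i}(H-t_i)^at_i^{n_i-a}
=[\bt^\bn]\ \frac1{1-H}\prod_{i=1}^k\frac{(1-t_i)^{n_i+1}}{1-2t_i}.
\end{equation}
The first expression is the formula of \cite{FO}. The second, cf.\ \cite[\S9]{AH}, follows from it. Indeed, $(1-t)^{n+1}/(1-2t)\equiv\sum_{a}(1-t)^at^{n-a}$ modulo $t^{n+1}$, and for a form $P(z,\bt)$ of degree $|\bn|$ the part of degree $|\bn|$ of $P(1,\bt)/(1-H)$ is $P(H,\bt)$.

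For a weight $f$ and nonzero linear forms $y_i\in V_i^*$, define
\[
\delta_f(x)=\left(\frac{\nabla_{x_i}f(x)}{2d_if(x)}\right)_{i=1}^k,\qquad
A_y=\{x\mid\langle y_i,x_i\rangle=1\text{ for all }i\}.
\]
The next lemma holds over $\R$ for weights and over $\C$ for positive forms.

\begin{lemma}\label{lem: gradient}
The critical points of $f$ on $A_y\setminus\V(f)$ are the points of $\delta_f^{-1}(y)$. They are nondegenerate if $y$ is a regular value of $\delta_f$.
\end{lemma}
\begin{proof}
Write $\delta_f=(\delta_1,\ldots,\delta_k)$. Euler's identity reads $\langle\delta_i(x),x_i\rangle=1$. A point of $A_y$ is critical when each $\delta_i(x)$ is a multiple of $y_i$, so the first claim follows. Let $v$ be tangent to $A_y$ and in the kernel of the Hessian. Then $\mathrm d_x\delta_i(v)=c_iy_i$ for some scalars $c_i$. Differentiating Euler's identity gives $c_i=-\langle y_i,v_i\rangle=0$. Hence $\mathrm d_x\delta_f(v)=0$, and $v=0$ if $y$ is regular.
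\end{proof}

\subsection{Euler characteristics}
The following lemma is standard. For part (1), see also \cite{CHKS,Huh}.

\begin{lemma}\label{lem: log}
Let $\psi$ be a rational function on a smooth projective variety $Y$ of dimension $m$. Assume that the support $D$ of its divisor has simple normal crossings and that $U=Y\setminus D$ is affine.
\begin{enumerate}
\item The critical scheme of $\psi$ on $U$ is finite of length $(-1)^m\chi(U)$.
\item For $\sigma\in\C\setminus\mathbb Q$, the map $\mathrm d-\sigma\,\mathrm d\log\psi\wedge\colon\Omega^{m-1}(U)\to\Omega^m(U)$ of algebraic differential forms has a cokernel of dimension $(-1)^m\chi(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The section $\mathrm d\log\psi$ of $\Omega^1_Y(\log D)$ has nonzero residue along each component of $D$, so it has no zeros on $D$. Its zero scheme is both projective and affine, hence finite. Its length is the top Chern number of $\Omega_Y^1(\log D)$, which is $(-1)^m\chi(U)$.

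(2) The algebraic de Rham complex of a regular connection computes the cohomology of its local system \cite[Th\'eor\`eme II.6.2]{Del}. So the cokernel is $H^m(U,L)$, where $L$ is spanned by the branches of $\psi^\sigma$. The monodromy of $L$ around each component of $D$ is nontrivial, whence $H^*_c(U,L)=H^*(U,L)$. As $U$ is smooth and affine, these groups vanish outside degree $m$. Their Euler characteristic is $\chi(U)$.
\end{proof}

Now let $\sX$ be a flag variety of a connected complex semisimple group $G$. The orbits $C_w$ of a Borel subgroup are the Schubert cells. The cell opposite to $C_w$ is a translate of a cell $C_{w^\vee}$ of complementary dimension. For constructible sets $A,A'\subset\sX$, put $\langle A,A'\rangle=\chi(A\cap\gamma A')$ with $\gamma\in G$ general. By Kleiman's transversality theorem \cite{Kle} and Sch\"urmann's intersection formula \cite[Theorem 1.2]{Sch},
\[
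\langle A,A'\rangle=\int_\sX\frac{c_{SM}(A)\,c_{SM}(A')}{c(T\sX)},
\]
where $c_{SM}$ is the Chern-Schwartz-MacPherson class. Moreover, $\langle C_v,C_{w^\vee}\rangle$ is $1$ for $v=w$ and $0$ otherwise \cite[Theorem 7.1]{AMSS}. The classes $c_{SM}(C_w)$ and $c_{SM}(C_{w^\vee})$ are thus dual bases of $H^*(\sX,\mathbb Q)$ for this pairing, and
\begin{equation}\label{eq: expansion}
\langle A,A'\rangle=\sum_w\langle A,C_w\rangle\,\langle A',C_{w^\vee}\rangle .
\end{equation}

\section{Real critical points for Segre-Veronese varieties}\label{sec: real}

The aim of this section is the following result. All points and forms in this section are real.

\begin{theorem}\label{thm: real}
For every weight $f$ there is a form $g$ of multidegree $\bd$ such that $g^2/f$ has at least $E(\bn)$ nondegenerate critical points on $\PP^\bn(\R)\setminus\V(g)$.

Consequently, for every inner product $Q$ on $S^\bd V^\R$ there is a nonempty open set of tensors $u\in S^\bd V^\R$, each with at least $E(\bn)=\EDeg_{Q_F}(\sV_{\bd,\bn})$ nondegenerate real critical rank-one approximations with respect to $Q$.
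\end{theorem}

\begin{remark}
The case $Q=Q_F$ shows that $E(\bn)$ cannot be increased. The open set need not be dense: for binary cubics $E=3$, while forms near $x_0(x_0^2+x_1^2)$ have one real critical point for $Q_F$. The weights $\prod\|x_i\|_{p_i}^{2d_i}$ with $2\le p_i<\infty$ are allowed, so the theorem also covers the optimization of a multilinear form over a product of $\ell^p$-spheres.
\end{remark}

We build $g$ by splitting off one coordinate at a time, in the form $g=\ell g'+\varepsilon g''$. Each splitting replaces a critical point problem by two simpler ones, which may have constraints. We first choose the coordinates and specify how small the parameters $\varepsilon$ must be.

\subsection{Coordinates and large sets}
Given linear coordinates $x_{i,0},\ldots,x_{i,n_i}$ on each $V_i^\R$ and $0\le\bmm\le\bn$, let $\PP^\bmm\subset\PP^\bn$ be defined by $x_{i,j}=0$ for $j>m_i$. When working on $\PP^\bmm$ we write $\ell_i=x_{i,m_i}$. For $m_i\geq1$, the zero set of $\ell_i$ is $\PP^{\bmm-\one_i}$.

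\begin{lemma}\label{lem: coordinates}
The coordinates can be chosen so that, for every $\bmm\le\bn$, the function $\prod\ell_i^{2d_i}/f$ has a nondegenerate critical point on $\PP^\bmm\setminus\V(\ell_1\cdots\ell_k)$.
\end{lemma}
\begin{proof}
Fix $\bmm$ and the forms $x_{i,j}$ with $j>m_i$, and restrict $f$ to the subspaces that they cut out. On the affine space $\{\ell_1=\cdots=\ell_k=1\}$ this restriction is proper, so it has a minimum. By Lemma \ref{lem: gradient} and Sard's theorem for $C^1$ maps between manifolds of equal dimension, the minimum is nondegenerate for almost all $(\ell_1,\ldots,\ell_k)$. By Fubini's theorem, almost all coordinate systems work for every $\bmm$.
\end{proof}

Fix such coordinates. Let $S_\be(\bmm)$ be the space of forms of multidegree $\be\in\Z_{\ge0}^k$ on $\PP^\bmm$. By a \emph{cone} we mean a subset stable under multiplication by nonzero scalars.

\begin{definition}\label{def: large}
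We define \emph{large} cones $\sA\subset S_\be(\bmm)$ by recursion on $|\be|+|\bmm|$. We write $\forall^*g$ for ``for all $g$ in some large cone''. If $\be=0$, then $\sA$ is large when it contains the nonzero constants. Otherwise, let $i$ be the first index with $e_i>0$.
\begin{enumerate}
\item If $m_i=0$, then $\sA$ is large when $\forall^*g'\in S_{\be-\one_i}(\bmm)$ we have $\ell_ig'\in\sA$.
\item If $m_i>0$, then $\sA$ is large when
\[
\forall^*g'\in S_{\be-\one_i}(\bmm)\ \ \forall^*g''\in S_\be(\bmm-\one_i):\quad
\ell_ig'+\varepsilon g''\in\sA\ \text{ for all small }\varepsilon\ne0 .
\]
\end{enumerate}
In a string of quantifiers, each large cone and the bound on $|\varepsilon|$ may depend on the forms chosen before.
\end{definition}

\begin{lemma}\label{lem: large}
Large cones are nonempty, and the intersection of two large cones is large. The preimage of a large cone under a restriction map $S_\be(\bmm)\to S_\be(\bmm-\one_j)$ is large.
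\end{lemma}
\begin{proof}
We use induction on $|\be|+|\bmm|$. The first two claims, and the case $\be=0$ of the third, follow directly from the definition. Let $\sA\subset S_\be(\bmm-\one_j)$ be large, with $\be\neq0$, and let $i$ be as in Definition \ref{def: large}.

If $j=i$, then $\ell_ig'+\varepsilon g''$ restricts to $\varepsilon g''$, which lies in $\sA$ whenever $g''$ does. If $j\ne i$, it restricts to $\ell_i\bar g'+\varepsilon\bar g''$, where bars denote restrictions. By induction, the preimages of the large cones of forms $\bar g'$ and $\bar g''$ that witness the largeness of $\sA$ are large. They witness the largeness of the preimage of $\sA$. For $m_i=0$ the same argument applies without $g''$.
\end{proof}

\subsection{Auxiliary critical point problems}

\begin{definition}
A \emph{type} is a list $\tau=(\bmm,\bl;(\be_1,\mu_1),\ldots,(\be_r,\mu_r))$ with $r\ge0$, $0\le\bmm\le\bn$, $\bl,\be_j\in\Z_{\ge0}^k$ and $\mu_j\in\Z$, such that
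\begin{equation}\label{eq: type}
\bl+\sum_{j=1}^r\mu_j\be_j=\bd\qquad\text{and}\qquad\mu_j\le0\ \text{ for }j<r .
\end{equation}
Given forms $g_j\in S_{\be_j}(\bmm)$, consider
\[
\Phi=\sum_{\lambda_i\ne0}\lambda_i\log|\ell_i|+\sum_{\mu_j\ne0}\mu_j\log|g_j|-\tfrac12\log f .
\]
By \eqref{eq: type}, this is a function on the open subset of $\PP^\bmm$ where all its terms are finite. The equations $g_j=0$ with $\mu_j=0$ are the \emph{constraints}. A point of this open subset is \emph{good} if the constraints vanish there with independent differentials, and if it is a nondegenerate critical point of $\Phi$ on their common zero set.
\end{definition}

Rescaling the forms $g_j$ does not change the good points. By the implicit function theorem, a good point persists when the function and the constraints are deformed in a $C^2$ family. Our lower bound for the number of good points will be
\begin{equation}\label{eq: W}
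W(\tau)=[\bt^\bmm]\ \prod_{i=1}^k\frac{(1-t_i)^{m_i+\iota(\lambda_i)}}{1-2t_i}\ \prod_{j=1}^r\left(\frac1{1-\be_j\cdot\bt}-\iota(\mu_j)\right),
\end{equation}
where $\iota(0)=1$ and $\iota(a)=0$ for $a\neq0$.

Suppose that $r\ge1$ and that the last pair $(\be,\mu)=(\be_r,\mu_r)$ has $\be\ne0$. Let $i$ be the first index with $e_i>0$, and put $\lambda=\lambda_i$. By \eqref{eq: type} we have $\lambda+\mu e_i\ge d_i>0$. This gives the key inequality
\begin{equation}\label{eq: key}
\lambda+\mu>0 ,
\end{equation}
which is clear for $\mu>0$ and follows from $\mu\ge\mu e_i$ for $\mu\le0$. Keeping the first $r-1$ pairs, define
\begin{align*}
\tau'&=\bigl(\bmm,\ \bl+\mu\one_i;\ \ldots,\ (\be-\one_i,\mu)\bigr),\\
\tau''&=\bigl(\bmm-\one_i,\ \bl-\lambda\one_i;\ \ldots,\ (\be-\one_i,-\lambda),\ (\be,\lambda+\mu)\bigr),
\end{align*}
the latter only when $m_i>0$. Both satisfy \eqref{eq: type}, and by \eqref{eq: key} both are types.

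\begin{lemma}\label{lem: additive}
If $m_i>0$, then $W(\tau)=W(\tau')+W(\tau'')$.
\end{lemma}
\begin{proof}
Put $t=t_i$, $h=\be\cdot\bt$ and $h'=h-t$. Taking the coefficient of $\bt^{\bmm-\one_i}$ is the same as multiplying by $t$ and taking that of $\bt^\bmm$. After removing common factors and using \eqref{eq: key}, it suffices to check that
\[
(1-t)^{\iota(\lambda)}\left(\frac1{1-h}-\iota(\mu)\right)
=\left(\frac1{1-h'}-\iota(\mu)\right)+\frac t{1-h}\left(\frac1{1-h'}-\iota(\lambda)\right).
\]
For $\lambda\mu\ne0$ this follows from $1-h'=(1-h)+t$. For $\mu=0$, subtract $1$ from both sides of that case. For $\lambda=0$, subtract $t/(1-h)$. The case $\lambda=\mu=0$ is excluded by \eqref{eq: key}.
\end{proof}

\begin{lemma}\label{lem: gluing}
Let $m_i>0$. Suppose that $(g_1,\ldots,g_{r-1},g')$ has at least $N'$ good points for $\tau'$, and that the restriction of $(g_1,\ldots,g_{r-1},g',g'')$ to $\PP^{\bmm-\one_i}$ has at least $N''$ good points for $\tau''$, where $g''\in S_\be(\bmm-\one_i)$. Then, for all small $\varepsilon\neq0$, the tuple $(g_1,\ldots,g_{r-1},\ell_ig'+\varepsilon g'')$ has at least $N'+N''$ good points for $\tau$.
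\end{lemma}
\begin{proof}
By \eqref{eq: key}, the good points for $\tau'$ lie in $\{\ell_i\ne0\}$. There the problem of type $\tau$ with $\varepsilon=0$ coincides with the problem of type $\tau'$, so these points persist. It remains to attach to each good point $p\in\{\ell_i=0\}$ for $\tau''$ a good point for $\tau$ that tends to $p$ as $\varepsilon\to0$. The resulting points have distinct limits, so they are distinct.

Take a standard affine chart of $\PP^\bmm$ around $p$, with coordinates $(s,z)$ where $s=\ell_i$. Substitute $s=\varepsilon\xi$, so that
\[
\ell_ig'+\varepsilon g''=\varepsilon\bigl(\xi g'(\varepsilon\xi,z)+g''(z)\bigr).
\]
Drop the constant $(\lambda+\mu)\log|\varepsilon|$ from $\Phi$, and divide the last constraint by $\varepsilon$ if $\mu=0$. In the coordinates $(\xi,z)$ the problem now extends to $\varepsilon=0$ as a $C^2$ family. It suffices to find a good point of the limit problem above $p$.

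Put $a(z)=g'(0,z)$ and $b(z)=g''(z)$. By \eqref{eq: key}, $b(p)\ne0$. Let $Z\subset\{s=0\}$ be the manifold defined near $p$ by the constraints among $g_1,\ldots,g_{r-1}$. The limit problem is given by
\[
\Phi_0=\lambda\log|\xi|+\mu\log|\xi a+b|+\Psi(z)\qquad\text{on }\R\times Z,
\]
with the extra constraint $\xi a+b=0$ if $\mu=0$. Here $\Psi$ collects the remaining terms, and terms with coefficient zero are omitted. The problem of type $\tau''$ is given by
\[
\Phi''=(\lambda+\mu)\log|b|-\lambda\log|a|+\Psi(z)\qquad\text{on }Z,
\]
with the extra constraint $a=0$ if $\lambda=0$. There are three cases.

{\it Case 1 ($\lambda\mu\ne0$).} Here $a(p)\neq0$. Substituting $\xi=\eta b/a$ gives
\[
\Phi_0=\Phi''(z)+\lambda\log|\eta|+\mu\log|1+\eta| .
\]
The derivative in $\eta$ is $(\lambda+(\lambda+\mu)\eta)/(\eta(1+\eta))$. It has a simple zero at the real number $-\lambda/(\lambda+\mu)$, which differs from $0$ and $-1$. Together with $z=p$, this is a good point.

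{\it Case 2 ($\mu=0$).} Again $a(p)\ne0$. The extra constraint defines the graph $\xi=-b/a$ over $Z$, and on this graph $\Phi_0=\Phi''$.

{\it Case 3 ($\lambda=0$).} Now $a(p)=0$, and $a$ is part of a local coordinate system $(a,w)$ on $Z$. We have $\Phi_0=\Phi''(a,w)+\mu\log|1+\xi a/b|$. This function is critical at $(\xi_0,p)$, where $\xi_0=-b(p)\,\partial_a\Phi''(p)/\mu$. At that point the only nonzero entry in the $\xi$-row of the Hessian is $\partial_\xi\partial_a\Phi_0=\mu/b(p)$. The Hessian determinant is therefore $-(\mu/b(p))^2\det(\partial_w^2\Phi''(p))$, which is nonzero because $p$ is good.
\end{proof}

\begin{proposition}\label{prop: induction}
For every type $\tau$ and $\forall^*g_1\cdots\forall^*g_r$, there are at least $W(\tau)$ good points.
\end{proposition}
\begin{proof}
We use induction on the pair $(|\bmm|,\ r+\sum|\be_j|)$, ordered lexicographically.

If $r=0$, then $\bl=\bd$. Since $[t^m]\,(1-t)^m/(1-2t)=(2-1)^m$, we have $W(\tau)=1$, and Lemma \ref{lem: coordinates} applies.

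Let $r\ge1$ and $\be_r=0$. If $\mu_r=0$, then $W(\tau)=0$. Otherwise, for a nonzero constant $g_r$, deleting the last pair changes neither the good points nor $W$.

Let $\be_r\ne0$, and let $i$ be as above. If $m_i=0$, then $\ell_i$ has no zeros on $\PP^\bmm$, and the problem for $g_r=\ell_ig'$ is the problem of type $\tau'$. Also $W(\tau)=W(\tau')$, because we may set $t_i=0$ in \eqref{eq: W}. The claim follows from Definition \ref{def: large}(1).

Finally, let $m_i>0$ and apply the induction hypothesis to $\tau'$ and $\tau''$. By Lemma \ref{lem: large}, we may pull back to $\PP^\bmm$ the large cones for the first $r$ forms of $\tau''$, and intersect them with those for $\tau'$. Hence, $\forall^*g_1\cdots\forall^*g_{r-1}\forall^*g'\,\forall^*g''$, the hypotheses of Lemma \ref{lem: gluing} hold with $N'=W(\tau')$ and $N''=W(\tau'')$. We conclude by Lemmas \ref{lem: additive} and \ref{lem: gluing} and Definition \ref{def: large}(2).
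\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: real}]
For $\tau=(\bn,0;(\bd,1))$ we have $\Phi=\frac12\log(g_1^2/f)$, and $W(\tau)=E(\bn)$ by \eqref{eq: FO}. Large cones are nonempty, so Proposition \ref{prop: induction} gives the first claim. For the second, take $f=f_Q$, write $g(x)=Q(u,x^\bd)$ and use \eqref{eq: square}. The critical points persist in a neighborhood of $u$.
\end{proof}

\section{Minimum ED degrees for flag varieties}\label{sec: flag}

In this section $G$ is a connected semisimple algebraic group defined over $\R$, and $V=V^\R\otimes\C$ is an irreducible representation defined over $\R$. Let $\sX\subset\PP(V)$ be the closed orbit. We call $\sX$ a \emph{real flag variety} if it has a real point.

Let $\fr g^\R=\fr k\oplus\fr p$ be a Cartan decomposition of the real Lie algebra. We call an inner product $Q_F$ on $V^\R$ \emph{Frobenius} if $\fr k$ acts by skew-symmetric operators and $\fr p$ by symmetric ones. For $G=\prod\mathrm{SL}(V_i)$ this includes the inner products of Section \ref{sec: prelim}. For a Grassmannian in its Pl\"ucker embedding, one can take the Pl\"ucker coordinates to be orthonormal.

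\begin{theorem}\label{thm: flag}
Let $\sX\subset\PP(V)$ be a real flag variety and $Q_F$ a Frobenius inner product. For every inner product $Q$ on $V^\R$,
\[
\EDeg_Q(\sX)\ \ge\ \EDeg_{Q_F}(\sX).
\]
\end{theorem}

We compare the two sides one Schubert cell at a time. For the structure theory used below, see \cite[Chapter VI]{Kna}. Let $\theta$ be the Cartan involution and $G(\R)^\circ=KAN$ an Iwasawa decomposition, so that
\[
\fr g^\R=\theta\fr n\oplus\fr m\oplus\fr a\oplus\fr n ,
\]
where $\fr m$ is the centralizer of $\fr a$ in $\fr k$. Choose a maximal abelian subalgebra $\fr t_0\subset\fr m$. Let $T\subset G$ be the maximal torus with Lie algebra $(\fr t_0\oplus\fr a)_\C$, and let $B\supset T$ be a Borel subgroup whose Lie algebra contains $\fr n$.

Each Schubert cell $C_w=B\cdot[v_w]$ contains exactly one $T$-fixed point $[v_w]$, and $v_w$ spans an extremal weight space. Let $p_w$ be the linear form that equals $1$ on $v_w$ and vanishes on the other weight spaces. On the cone over $\overline{C_w}$ it is an eigenfunction of $B$, and its zero set in $\overline{C_w}$ is $\overline{C_w}\setminus C_w$. For a form $h$ of degree $e\geq1$ that does not vanish identically on $\sX$, put
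\[
a_w(h)=(-1)^{\dim C_w}\langle\sX\setminus\V(h),C_w\rangle .
\]
Theorem \ref{thm: AH} and \eqref{eq: expansion} give, for a general linear form $g$,
\begin{equation}\label{eq: cell formula}
\EDeg_Q(\sX)=\sum_wa_w(q)\,a_{w^\vee}(g).
\end{equation}
The inequality $a_w(h)\ge0$ is a case of the generic vanishing theorem of Sch\"urmann, Simpson and Wang \cite{SSW}. We need to know what these numbers count. For projective space the answer goes back to Dimca and Papadima \cite{DP}.

\begin{lemma}\label{lem: cells}
For general $\gamma\in G$, the variety $U=\gamma C_w\setminus\V(h)$ and the function $\psi=h/(p_w\circ\gamma^{-1})^e$ admit a compactification as in Lemma \ref{lem: log}. In particular, $a_w(h)$ is the number of critical points of $\psi$ on $U$, counted with multiplicity.
\end{lemma}
\begin{proof}
Take log resolutions $\widetilde\sX\to\sX$ and $Z\to\overline{C_w}$ that are isomorphisms over $\sX\setminus\V(h)$ and $C_w$, with simple normal crossing boundaries $D_1$ and $D_2$. Let $Y$ be the fiber product over $\sX$ of $\widetilde\sX$ and the $\gamma$-translate of $Z$. Apply Kleiman's theorem to these two maps and to their restrictions to all intersections of boundary components. It shows that $Y$ is smooth of pure dimension $\dim C_w$, and that the preimages of $D_1$ and $D_2$ are divisors without common components whose union has simple normal crossings. The complement of this union is the affine variety $U$. The function $\psi$ vanishes along each component of the first divisor and has a pole along each component of the second.
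\end{proof}

We say that $w$ is \emph{real} if $v_w$ and $p_w$ can be chosen real and $C_w$ is defined over $\R$. Since $G(\R)^\circ$ is Zariski dense in $G$, we may always take the general element $\gamma$ in $G(\R)^\circ$.

\begin{lemma}\label{lem: lower}
If $w$ is real, then $a_w(q)\ge1$ for every inner product $Q$.
\end{lemma}
\begin{proof}
The function $(p_w\circ\gamma^{-1})^2/q$ is continuous on the compact set of real points of $\gamma\overline{C_w}$. It is positive at $\gamma[v_w]$ and zero outside $\gamma C_w$. Its maximum is therefore attained on the smooth variety $\gamma C_w$, at a point counted by Lemma \ref{lem: cells}.
\end{proof}

\begin{lemma}\label{lem: upper}
We have $a_w(q_F)\le1$, and $a_w(q_F)=0$ unless $w$ is real.
\end{lemma}
\begin{proof}
Write $\gamma=\kappa b$ with $\kappa\in K$ and $b\in AN\subset B$. Since $K$ preserves $q_F$, the number $a_w(q_F)$ counts the critical points of $q_F/p_w^2$ on $C_w\setminus\V(q_F)$. Let $[v]$ be such a point, and define $\nu\in\fr g^*$ by
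\[
\nu(\xi)=Q_F(\xi v,v)/q_F(v).
\]
The form $\nu$ vanishes on $\fr k$ by skew-symmetry, and on $\fr n$ because $[v]$ is critical. As $\xi+\theta\xi\in\fr k$, it also vanishes on $\theta\fr n$. Hence it vanishes on $\fr t_0$ and on all root spaces. In particular, $T$ fixes $\nu$.

Let $P$ be the stabilizer of $[v]$. We claim that the stabilizer of $\nu$ lies in $P$. The form $\nu$ extends the character by which $\Lie P$ acts on $v$. All such extensions form a $P$-stable affine space of dimension $\dim\sX$. This space contains the highest weight $\nu_0$ for a maximal torus of $P$, extended by zero on the root spaces, and the stabilizer of $\nu_0$ in $G$ is a Levi subgroup of $P$. The orbit of $\nu_0$ under the unipotent radical of $P$ thus has dimension $\dim\sX$. It is also closed, as is any orbit of a unipotent group on an affine variety. So it contains $\nu$, which proves the claim.

It follows that $T\subset P$, so $[v]=[v_w]$. The weight of $v_w$ is the restriction of $\nu$. It vanishes on $\fr t_0$, and it is real on $\fr a$ because $\fr a$ acts by symmetric operators. Hence $v_w$ and $p_w$ can be chosen real. This extremal weight is orthogonal to the roots of $\fr m_\C$, whose coroots lie in $(\fr t_0)_\C$, so their root vectors annihilate $v_w$. Therefore $C_w=\exp(\fr n_\C)\cdot[v_w]$, and $w$ is real.

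Finally, distinct weight spaces of $\fr a$ are orthogonal. So for $\xi\in\fr n$,
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}q_F(e^{t\xi}v_w)=2q_F(\xi v_w)+2Q_F(\xi^2v_w,v_w)=2q_F(\xi v_w).
\]
The Hessian at $[v_w]$ is positive definite on the real tangent space of $C_w$, so this critical point has multiplicity one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: flag}]
Lemmas \ref{lem: cells}, \ref{lem: lower} and \ref{lem: upper} give $a_w(q)\ge a_w(q_F)$ and $a_{w^\vee}(g)\ge0$ for all $w$. Now apply \eqref{eq: cell formula}.
\end{proof}

The theorem does not extend to all $G$-stable varieties. The following example concerns Hankel matrices of rank two, whose ED degrees for several inner products are studied in \cite{OSS}.

\begin{example}\label{ex: rank two}
Let $\sX\subset\PP(S^4\C^2)$ be the secant variety of the rational normal quartic. Its dual variety is $\sY=\{[p^2]\}\cong\PP^2$, where $p$ runs over binary quadratic forms. By \cite[Theorem 5.2]{DHOST}, $\EDeg_Q(\sX)=\EDeg_{Q^*}(\sY)$, where $Q^*$ is the dual inner product on binary quartic forms.

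Put $z=(x_0+\sqrt{-1}\,x_1)/\sqrt2$ and write a real quartic as $w_2z^4+w_1z^3\bar z+w_0z^2\bar z^2+\bar w_1z\bar z^3+\bar w_2\bar z^4$. For $\alpha>0$, consider the orthogonally invariant inner product with quadratic form
\[
q^*_\alpha=w_0^2+\alpha|w_1|^2+12|w_2|^2 .
\]
Up to a scalar, the dual of $Q_F$ is the case $\alpha=3$. For $p=az^2+bz\bar z+\bar a\bar z^2$ we find
\[
q^*_\alpha(p^2)=b^4+(4+4\alpha)\,b^2a\bar a+16(a\bar a)^2 .
\]
Regard $a,\bar a,b$ as complex coordinates on $\sY$. For $\alpha=3$ this curve consists of two smooth conics that meet in two points. For $\alpha=1$ it is a double conic. Both curves have Euler characteristic $2$. A general hyperplane section of $\sY$ is a smooth conic, which meets them in $8$ and $4$ points. By Theorem \ref{thm: AH}, the ED degree of $\sX$ is $3-(2+2-8)=7$ for $Q_F$, but only $3-(2+2-4)=3$ for $\alpha=1$.\hfill$\diamondsuit$
\end{example}

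\section{Minimizers and the second smallest ED degree}\label{sec: minimizers}

We return to $\sV_{\bd,\bn}$, with all $n_i\ge1$ and $|\bd|\ge2$. Put
\[
\sJ=\{\one_i\mid d_i\ge2\}\cup\{\one_i+\one_j\mid i\ne j,\ d_i=d_j\},\qquad
\Gamma=\min_{\be\in\sJ}E(\bn-\be)\ \geq\ 1 .
\]

\begin{theorem}\label{thm: gap}
Let $Q$ range over the inner products on $S^\bd V^\R$.
\begin{enumerate}
\item We have $\EDeg_Q(\sV_{\bd,\bn})=E(\bn)$ if and only if $q-q_F$ vanishes on $\sV_{\bd,\bn}$ for some Frobenius inner product $Q_F$.
\item The second smallest value of $\EDeg_Q(\sV_{\bd,\bn})$ is at least $E(\bn)+2\Gamma$ and at most $E(\bn)+4\Gamma$. It equals $E(\bn)+2\Gamma$ if the minimum defining $\Gamma$ is attained at some $\one_i$, or at some $\one_i+\one_j$ with $n_i=n_j=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For symmetric tensors of order $d\ge2$ on $\R^{n+1}$, the two smallest ED degrees are
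\[
\sum_{j=0}^n(d-1)^j\qquad\text{and}\qquad(d-1)^n+3\sum_{j=0}^{n-1}(d-1)^j .
\]
For $2\times\cdots\times2$ tensors of order $k\ge2$, they are $k!$ and $k!+2(k-2)!$.
\end{corollary}

The cases $n=1$ and $k=2$ agree with \cite[Corollary 5.10 and Example 5.3]{KMQS}.

\subsection{Positive homaloidal forms}
We call a positive form $f$ \emph{homaloidal} if the complex rational map $\delta_f$ is birational. For $k=1$ this is the usual notion \cite{Dol}.

\begin{theorem}\label{thm: homaloidal}
Every homaloidal positive form of multidegree $2\bd$ equals $\prod q_i(x_i)^{d_i}$ for some positive definite quadratic forms $q_i$.
\end{theorem}

Factors $V_i$ of dimension one can be discarded in this statement. We use the following real version of the multiplicative Legendre transform of \cite{EKP}:
\[
f_*(y)=\max_{x\in\PP^\bn(\R)}\frac{\prod_i\langle y_i,x_i\rangle^{2d_i}}{f(x)},\qquad y\in\prod(V_i^\R)^* .
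\]
This function is continuous and homogeneous of multidegree $2\bd$, and it is positive when all $y_i\ne0$.

\begin{lemma}\label{lem: transform}
If $f$ is a homaloidal positive form, then $f_*^{1/d_i}$ is a quadratic form in $y_i$ when the other arguments are fixed. In particular, $f_*$ is a positive form.
\end{lemma}
\begin{proof}
Take $i=1$. It suffices to show that $f_*^{1/d_1}$ is a polynomial of degree at most two on a general real line along which only $y_1$ varies. By continuity this then holds on all such lines. Both claims follow, since a function that is polynomial of bounded degree in each coordinate separately is a polynomial.

Choose real coordinates in which the line is $y(t)=(x_{1,0}+tx_{1,1},\,x_{2,0},\ldots,x_{k,0})$. The coordinates $z=(x_{i,j})_{j\ge1}$ identify $A_{y(t)}$ with an affine space of dimension $|\bn|$, and $f$ restricts to a polynomial $F(t,z)$. For real arguments, $F\ge c(1+|z|^2)$ with $c>0$ locally uniform in $t$. For large real $s$, define
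\[
I(s,t)=\int_{\R^{|\bn|}}F(t,z)^{-s}\,\mathrm dz\ >0 .
\]

{\it Step 1: $\partial_t\log I$ is a rational function of $(s,t)$.}
Let $K_0\subset\R$ be the field generated by the coefficients of $F$, and let $K_1=K_0(s,t)$. Put
\[
R=K_1[z,F^{-1}],\qquad M=R\Big/\sum_j\Bigl(\partial_{z_j}-s\,\frac{\partial_{z_j}F}F\Bigr)R .
\]
Embed $K_1$ in $\C$ by sending $(s,t)$ to numbers $(\sigma,\tau)$ that are algebraically independent over $K_0$, with $y(\tau)$ general. Then $A_{y(\tau)}$ is a general translate of the open Schubert cell of $\PP^\bn$. By Lemma \ref{lem: cells}, Lemma \ref{lem: log} applies to $\psi=F(\tau,\cdot)$, and $M\otimes_{K_1}\C$ is the cokernel in its part (2). Since $f$ is homaloidal, the critical scheme in part (1) is one reduced point by Lemma \ref{lem: gradient}. Hence $\dim_{K_1}M=1$.

The classes of $1$ and $-s\,\partial_tF/F$ in $M$ are therefore dependent. Clearing denominators and multiplying by $F^{-s}$ gives
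\[
\alpha F^{-s}+\beta\,\partial_t(F^{-s})=\sum_j\partial_{z_j}\bigl(P_jF^{-s-N}\bigr),
\]
with $\alpha,\beta\in K_0[s,t]$ not both zero, $P_j\in K_0[s,t,z]$ and $N\geq0$. For $s$ above a bound independent of $t$, the right-hand side integrates to zero. Thus $\alpha I+\beta\,\partial_tI=0$. As $I>0$, we get $\beta\ne0$ and $\partial_t\log I=-\alpha/\beta$.

{\it Step 2: $I$ is a polynomial in $t$ for infinitely many $s$.}
Central projection onto the product $\mathbb S$ of the unit spheres of our coordinates gives
\[
I(s,t)=2^{-k}\int_{\mathbb S}f(x)^{-s}\prod_i|\langle y_i(t),x_i\rangle|^{2d_is-n_i-1}\,\mathrm dx .
\]
For a large integer $\kappa$, put $s_\kappa=(2\kappa+n_1+1)/(2d_1)$. The only factor that depends on $t$ becomes $(x_{1,0}+tx_{1,1})^{2\kappa}$. So $I(s_\kappa,t)$ is a real polynomial of degree $2\kappa$ without real roots. Since $L^p$-norms converge to the maximum, the same formula gives $I(s,t)^{1/s}\to f_*(y(t))$. Hence, for real $t$,
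\begin{equation}\label{eq: limit}
\lim_{\kappa\to\infty}I(s_\kappa,t)^{1/\kappa}=f_*(y(t))^{1/d_1}.
\end{equation}

{\it Step 3: the multiplicities of the roots.}
Expand $-\alpha/\beta$ in partial fractions with respect to $t$. Its poles $t_1(s),\ldots,t_r(s)$ and residues $\rho_1(s),\ldots,\rho_r(s)$ are algebraic functions, so for large real $s$ they are given by convergent Puiseux series. By Steps 1 and 2, the roots of $I(s_\kappa,\cdot)$ are among the $t_j(s_\kappa)$, with multiplicities $\rho_j(s_\kappa)$. These are nonnegative integers with sum $2\kappa$.

It follows that $\rho_j(s)=O(s)$, and hence $\rho_j''(s)\to0$. The second differences of the integer sequence $\rho_j(s_\kappa)$ tend to zero, so they eventually vanish. Thus, for large $\kappa$,
\[
\rho_j(s_\kappa)=a_j\kappa+b_j,\qquad a_j\in\Z_{\ge0},\qquad\sum_ja_j=2 .
\]
The roots come in nonreal conjugate pairs of equal multiplicity. So, after renumbering, $a_1=a_2=1$, all other $a_j$ vanish, and $t_2(s_\kappa)=\overline{t_1(s_\kappa)}$.

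Put $L_{j,\kappa}(t)=(t-t_j(s_\kappa))/(1+|t_j(s_\kappa)|)$. For real $t$ and suitable constants $c_\kappa>0$,
\[
I(s_\kappa,t)^{1/\kappa}=c_\kappa\,|L_{1,\kappa}(t)|^2\prod_j|L_{j,\kappa}(t)|^{b_j/\kappa}.
\]
Along a subsequence, each $L_{j,\kappa}$ converges to a nonzero polynomial $L_j$ of degree at most one. Away from the zeros of the $L_j$, the last product tends to $1$. By \eqref{eq: limit} and continuity, $f_*(y(t))^{1/d_1}$ is a constant multiple of $|L_1(t)|^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: homaloidal}]
Let $y$ be real and general. By Lemma \ref{lem: gradient}, the minimum of $f$ on the real points of $A_y$ is attained at $x=\delta_f^{-1}(y)$. Hence
\begin{equation}\label{eq: legendre}
f_*(\delta_f(x))=1/f(x).
\end{equation}
The inequality $f_*(\tilde y)\ge\prod\langle\tilde y_i,x_i\rangle^{2d_i}/f(x)$ holds for all real $\tilde y$, with equality at $y$. Comparing gradients gives $\delta_{f_*}(y)=x$. So the positive form $f_*$ is homaloidal, and $f_{**}=f$ by \eqref{eq: legendre}. Write $x=(x_1,x')$. Lemma \ref{lem: transform}, applied to $f_*$, shows that
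\[
f(x_1,x')=\bigl(x_1^{\mathsf T}A(x')\,x_1\bigr)^{d_1}
\]
with $A(x')$ positive definite for general real $x'$. This settles the case $k=1$.

Let $k\ge2$. The Hessian of $f^{1/d_1}$ in $x_1$, divided by $f^{1/d_1}$, is rational and proportional to $A$. So $A^{-1}=c(x')B(x')$, where $c$ is a scalar function and $B$ is a symmetric matrix of polynomials. The first component of $\delta_f$ is $\eta=Ax_1/(x_1^{\mathsf T}Ax_1)$, and it determines $x_1=B\eta/(\eta^{\mathsf T}B\eta)$. Thus $\pi\colon(x_1,x')\mapsto(\eta,x')$ is birational.

The birational map $\pi\circ\delta_{f_*}$ sends $(\eta,y')$ to $(\eta,\delta_{h_\eta}(y'))$, where $h_\eta=f_*(\eta,\cdot)$. So $h_\eta$ is homaloidal for general real $\eta$. By Lemma \ref{lem: transform}, $(h_\eta)_*$ is a polynomial. Applying \eqref{eq: legendre} to $h_\eta$ and to $f$, we find
\[
(h_\eta)_*(x')=f\bigl(\pi^{-1}(\eta,x')\bigr)=\bigl(\eta^{\mathsf T}A(x')^{-1}\eta\bigr)^{-d_1}.
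\]
Therefore $(h_\eta)_*\cdot(\eta^{\mathsf T}B\eta)^{d_1}=c^{-d_1}$ is a nonzero polynomial in $x'$ that does not depend on $\eta$. It has finitely many divisors up to scalars. Hence $\eta^{\mathsf T}B\eta$ is a scalar multiple of one fixed polynomial for a Zariski dense set of $\eta$, and then for all $\eta$. This means that $B$, and with it $A$, is proportional to a constant matrix. So $f$ is the product of some $q_1(x_1)^{d_1}$ and a form in $x'$. The same holds for every factor.
\end{proof}

\subsection{The gap above the minimum}
For $G=\prod\mathrm{SL}(V_i)$, the Schubert cells are the products $\prod\C^{m_i}$ with $0\le\bmm\le\bn$. They are all real, and $\bmm^\vee=\bn-\bmm$. Write $f=f_Q$ and $a_\bmm=a_\bmm(q)$. By Lemmas \ref{lem: gradient} and \ref{lem: cells}, $a_\bmm$ is the degree of the gradient map of the restriction of $f$ to general subspaces of dimensions $m_i+1$.

For a general form $g$ of multidegree $\bd$, the number $N(\bmm)=a_\bmm(g)\ge0$ depends only on $\bmm$ and $\bd$. For $Q_F$ all $a_\bmm$ equal $1$, by Lemmas \ref{lem: lower} and \ref{lem: upper}. So \eqref{eq: cell formula} gives $E(\bn')=\sum_{\bmm\le\bn'}N(\bmm)$ for every $\bn'\ge0$. It follows that
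\begin{equation}\label{eq: excess}
\EDeg_Q(\sV_{\bd,\bn})-E(\bn)=\sum_{\bmm\le\bn}(a_\bmm-1)N(\bn-\bmm),\qquad
\sum_{\be\le\bmm\le\bn}N(\bn-\bmm)=E(\bn-\be).
\end{equation}
Each $a_\bmm$ is odd. Indeed, on a general real cell the nonreal critical points come in pairs. The real ones are the critical points of a proper positive Morse function on $\R^{|\bmm|}$, and their alternating count is $1$.

\begin{proof}[Proof of Theorem \ref{thm: gap}]
Consider the following conditions on $f$, at real points:
\begin{itemize}
\item[$(P_i)$] $f^{1/d_i}$ is a quadratic form in $x_i$;
\item[$(S_{ij})$] the mixed second derivatives of $\log f$ in $x_i$ and $x_j$ vanish, where $i\ne j$.
\end{itemize}
All of them hold if and only if $f=\prod q_i^{d_i}$, that is, if and only if $q$ agrees with some $q_F$ on rank-one tensors. In that case the ED degree is $E(\bn)$, by Theorem \ref{thm: AH}.

If $a_\bmm=1$, then Theorem \ref{thm: homaloidal} applies to the restriction of $f$ to general real subspaces of dimensions $m_i+1$. By continuity, $(P_i)$ then holds whenever $m_i\ge1$, and $(S_{ij})$ holds whenever $m_i,m_j\ge1$.

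Suppose that some $(P_i)$ fails. Then $d_i\ge2$, and $a_\bmm\ge3$ for all $\bmm\ge\one_i$. Suppose instead that all $(P_i)$ hold and some $(S_{ij})$ fails. Then $a_\bmm\ge3$ for all $\bmm\ge\one_i+\one_j$, and some irreducible factor of $f$ involves both $x_i$ and $x_j$. On a general real line in the $i$-th factor, $f$ has two roots, each of multiplicity $d_i$. So the irreducible factor occurs in $f$ with multiplicity $d_i$, and likewise with multiplicity $d_j$. Thus $d_i=d_j$.

In both cases there is $\be\in\sJ$ with $a_\bmm\ge3$ for all $\bmm\ge\be$. By \eqref{eq: excess}, the ED degree is at least $E(\bn)+2\Gamma$. This proves (1) and the lower bound in (2).

For the upper bounds, let $f_0=\prod|x_i|^{2d_i}$ and let $c>0$ be small. Every real form of multidegree $2\bd$ near $f_0$ equals $f_Q$ for an inner product $Q$, since the linear map $q\mapsto q(x^\bd)$ is surjective. In each example below, $f$ is not of the form $\prod q_i^{d_i}$, but its restriction is of that form unless $\bmm\ge\be$. Hence $a_\bmm=1$ unless $\bmm\ge\be$. For $\bmm\geq\be$ we may ignore the unperturbed factors, whose gradient maps have degree one.

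{\it Case 1 ($\be=\one_i$).} Take $f=f_0\,(1+c\,x_{i,0}^2/|x_i|^2)$. On a general real subspace, identify linear forms with vectors by the Euclidean inner product, and let $v_i$ represent $x_{i,0}$. The $i$-th component of the gradient is a combination of $x_i$ and $v_i$. So, for general real $y$, the solutions of $\delta_f(x)=y$ are those of the problem restricted to the plane spanned by $v_i$ and $y_i$. There we count the critical points of a univariate polynomial away from its four distinct roots. Hence $a_\bmm=3$.

{\it Case 2 ($\be=\one_i+\one_j$).} Take $f=f_0\,\bigl(1+c\,x_{i,0}^2x_{j,0}^2/(|x_i|^2|x_j|^2)\bigr)^{d_i}$. The same argument reduces both factors to planes. The critical points are then isolated common zeros of two polynomials on $\C^2$ of bidegrees $(1,2)$ and $(2,1)$. By B\'ezout's theorem, $a_\bmm\le5$.

{\it Case 3 ($\be=\one_i+\one_j$ and $n_i=n_j=1$).} Take $f=f_0\,\bigl(1+c\,\langle x_i,x_j\rangle^2/(|x_i|^2|x_j|^2)\bigr)^{d_i}$. The zero set of the perturbed factor in $\PP^1\times\PP^1$ is
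\[
(1+c)\langle x_i,x_j\rangle^2+\det(x_i,x_j)^2=0 .
\]
It consists of two smooth curves of bidegree $(1,1)$ that meet in two points, so its Euler characteristic is $2$. Four of its points lie outside a general open cell $\C^2$. Hence $a_\bmm=1-(2-4)=3$.

By \eqref{eq: excess}, the ED degree is $E(\bn)+2E(\bn-\be)$ in Cases 1 and 3, and at most $E(\bn)+4E(\bn-\be)$ in Case 2. Choosing $\be\in\sJ$ with $E(\bn-\be)=\Gamma$ completes the proof.
\end{proof}

Theorem \ref{thm: gap} does not give the exact second value in every format. Also, we have proved the real lower bound and the description of the minimizers only for Segre-Veronese varieties.

\begin{problem}
Determine the second smallest ED degree of $\sV_{\bd,\bn}$ in the remaining formats. Do Theorem \ref{thm: real} and Theorem \ref{thm: gap}(1) extend to every real flag variety $\sX$, when $G$ is taken to be a cover of the connected automorphism group of $\sX$?
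\end{problem}

\begin{thebibliography}{DHOST16}

\bibitem[AH18]{AH}
P.~Aluffi and C.~Harris.
The Euclidean distance degree of smooth complex projective varieties.
{\em Algebra Number Theory}, 12(8):2005--2032, 2018.

\bibitem[AMSS23]{AMSS}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann, and C.~Su.
Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells.
{\em Duke Math. J.}, 172, 2023. arXiv:1709.08697.

\bibitem[CHKS06]{CHKS}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels.
The maximum likelihood degree.
{\em Amer. J. Math.}, 128(3):671--697, 2006.

\bibitem[Del70]{Del}
P.~Deligne.
{\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}.
Lecture Notes in Math. 163. Springer, 1970.

\bibitem[DHOST16]{DHOST}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~Thomas.
The Euclidean distance degree of an algebraic variety.
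{\em Found. Comput. Math.}, 16(1):99--149, 2016.

\bibitem[Dol00]{Dol}
I.~Dolgachev.
Polar Cremona transformations.
{\em Michigan Math. J.}, 48:191--202, 2000.

\bibitem[DP03]{DP}
A.~Dimca and S.~Papadima.
Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements.
{\em Ann. of Math.}, 158(2):473--507, 2003.

\bibitem[EKP02]{EKP}
P.~Etingof, D.~Kazhdan, and A.~Polishchuk.
When is the Fourier transform of an elementary function elementary?
{\em Selecta Math.}, 8(1):27--66, 2002.

\bibitem[FO14]{FO}
S.~Friedland and G.~Ottaviani.
The number of singular vector tuples and uniqueness of best rank-one approximation of tensors.
{\em Found. Comput. Math.}, 14(6):1209--1242, 2014.

\bibitem[Huh13]{Huh}
J.~Huh.
The maximum likelihood degree of a very affine variety.
{\em Compos. Math.}, 149:1245--1266, 2013.

\bibitem[Kle74]{Kle}
S.~Kleiman.
The transversality of a general translate.
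{\em Compos. Math.}, 28:287--297, 1974.

\bibitem[KMQS23]{KMQS}
K.~Kozhasov, A.~Muniz, Y.~Qi, and L.~Sodomaco.
On the minimal algebraic complexity of the rank-one approximation problem for general inner products.
arXiv:2309.15105, 2023.

\bibitem[Kna02]{Kna}
A.~W. Knapp.
{\em Lie groups beyond an introduction}.
Birkh\"auser, second edition, 2002.

\bibitem[Koz18]{Koz}
K.~Kozhasov.
On fully real eigenconfigurations of tensors.
{\em SIAM J. Appl. Algebra Geom.}, 2:339--347, 2018.

\bibitem[OSS14]{OSS}
G.~Ottaviani, P.-J. Spaenlehauer, and B.~Sturmfels.
Exact solutions in structured low-rank approximation.
{\em SIAM J. Matrix Anal. Appl.}, 35(4):1521--1542, 2014.

\bibitem[Ott21]{Ott}
G.~Ottaviani.
The critical space for orthogonally invariant varieties.
arXiv:2104.14998, 2021.

\bibitem[Sch17]{Sch}
J.~Sch\"urmann.
Chern classes and transversality for singular spaces.
In {\em Singularities in Geometry, Topology, Foliations and Dynamics}, pages 207--231. Birkh\"auser, 2017.

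\bibitem[SSW23]{SSW}
J.~Sch\"urmann, C.~Simpson, and B.~Wang.
A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells.
arXiv:2303.13833, 2023.

\bibitem[Stu94]{Stu}
B.~Sturmfels.
On the number of real roots of a sparse polynomial system.
In {\em Hamiltonian and gradient flows, algorithms and control}, Fields Inst. Commun. 3, pages 137--143. Amer. Math. Soc., 1994.

\bibitem[Vir84]{Vir}
O.~Viro.
Gluing of plane real algebraic curves and constructions of curves of degrees $6$ and $7$.
In {\em Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, pages 187--200. Springer, 1984.

\end{thebibliography}

\end{document}
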